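# Moments of the first passage time under external driving: error bounds at all orders and the sharp range of convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** The moments of the first passage time of a one-dimensional diffusion are expanded to all orders in the amplitude of a bounded force with arbitrary dependence on time and position. The expansion is shown to converge whenever the largest energy difference that the force can impose is less than π/2 times the noise intensity. This holds for every potential, waveform, and moment. For a force acting on a whole half-line, the energy is measured over an explicit effective length. All terms are bounded by quadratures of the potential alone, which gives error bounds for linear response that remain useful at weak noise. The second part of the paper treats linear and parabolic potentials. A square wave acting on a parabolic well shows that the number π/2 cannot be increased.

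## I. Introduction

For a time-homogeneous diffusion in one dimension, all moments of the first passage time (FPT) follow from the quadratures of Pontryagin et al. and Siegert [1,2]. Lindner [3] added a weak force εs(t) and calculated the correction of order ε to every moment, for a general potential. His theory has no error estimate and leaves open how weak the force must be. He named state-dependent and stochastic forces as further problems.

Later work has followed two routes. The first is to calculate more terms. Urdapilleta obtained a recursion to all orders for an exponentially decaying force and solved it for linear and parabolic potentials [4,5], but reported no general conclusion on convergence. Walter, Pruessner, and Salbreux [6] developed a functional expansion for colored noise and assumed analyticity in the coupling.

The second route is to prove estimates. Daniels [7] proved convergence for Brownian motion and a linear boundary perturbed by decaying exponentials, with numerical evidence for periodic perturbations. Expansions can also be justified by Girsanov's formula [8], or under smallness conditions involving the gradient of the unperturbed transition density [9]. For a persistent force, the Girsanov argument covers only amplitudes of order $\sqrt{D\mu_1}$, where D is the noise intensity and $\mu_1$ the escape rate. This is exponentially small for escape over a barrier, whereas weak-noise rate theories [10] suggest that the true scale is D. Recently, Liang and Bao found system-independent bounds and exact formulas for the response of the mean FPT of Markov chains to *static* changes of rates [11]. Santolin and Falasco bounded the speed-up that driving can produce [12]. I know of no result giving a potential-independent radius of convergence for time-dependent driving.

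Here I determine this radius and bound all terms of the series. The results are simplest if $W=\int dx\,\sup_t|s(x,t)|$ is finite. With $\theta=|\varepsilon|W/D$, the following holds for every potential and noise intensity.

1. For stationary driving, the root mean square of the k-th term of the mean FPT is at most $(2/\pi)^{k-1}\theta^k\langle T\rangle_0$.
2. For any driving, the k-th term of the n-th moment is at most $6^{k-1}\binom{n+k-1}{k}\theta^k\langle T^n\rangle_0$ in modulus.
3. For any driving, the series of all moments converge for $\theta<\pi/2$.

Each statement has a version for the uniform force of Ref. [3], for which W is infinite. The expansion itself is the usual Duhamel series; what is new is its control. The idea of controlling a time-dependent perturbation by resolvent bounds uniform in frequency is Kato's [13].

Section II contains the general theory, and Sec. III applies it to linear and parabolic potentials. Section IV proves that π/2 is optimal. Two inequalities on which the theory rests are proved in the appendices.

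## II. General theory

### A. Langevin equation and the hierarchy of corrections

Consider

$$\dot x=-U'(x)+\varepsilon s(x,t)+\sqrt{2D}\,\xi(t),\qquad x(0)=0, \tag{1}$$

with Gaussian white noise ξ and a smooth potential U. Let T be the FPT to $x_E>0$. On the left there is either a reflecting wall at $x_R<0$, or $x_R=-\infty$ and $F_\infty=\liminf_{x\to-\infty}[-U'(x)]>0$. The driving is real and measurable, with $|s(x,t)|\le\sigma(x)$ for a bounded function σ. I keep $x_R$ finite in the derivations and remove the wall in Sec. II E.

Write $x\vee y$ and $x\wedge y$ for maximum and minimum, and define

$$w=e^{-U/D},\quad r=\frac1{Dw},\quad M(x)=\int_{x_R}^x w,\quad R(x)=\int_x^{x_E}r,\quad I=\frac Mw .$$

The unperturbed generator is $\mathcal L=D\partial_x^2-U'\partial_x$. Its transition density is $P_0(y,t|x)=w(y)g_t(x,y)$, where

$$g_t(x,y)=\sum_i\psi_i(x)\psi_i(y)e^{-\mu_it},\qquad\int_0^\infty g_t(x,y)\,dt=R(x\vee y). \tag{2}$$

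The classic quadratures for the unperturbed moments $\tau_n(x)$, as functions of the initial point, are

$$\tau_n=nG\tau_{n-1},\qquad\tau_0=1,\qquad Gf(x)=\int dy\,R(x\vee y)w(y)f(y). \tag{3}$$

For functions of position and time, G is replaced by

$$\mathcal Gf(x,t)=\int dy\int_0^\infty dv\,P_0(y,v|x)f(y,t+v).$$

The standard estimate $\int dy\,|\partial_xP_0(y,v|x)|\le Cv^{-1/2}e^{-\mu_1v/2}$ shows that $\partial_x\mathcal G$, like $\mathcal G$, is bounded on bounded functions. Put $\mathcal G_k=(\mathcal Gs\partial_x)^k\mathcal G$. For sufficiently small ε, the sum $u=\sum_k\varepsilon^k\mathcal G_kf$ solves $(\partial_t+\mathcal L+\varepsilon s\partial_x)u=-f$ with the boundary conditions of the problem. By the Itô–Krylov formula [14], u is the expected integral of f along the driven path until absorption. Applying this n times gives

$$\langle T^n\rangle=\sum_{k\ge0}\varepsilon^k\tau_{n,k}(0,0),\qquad\tau_{n,k}=n!\sum_{k_1+\dots+k_n=k}\mathcal G_{k_1}\cdots\mathcal G_{k_n}1 . \tag{4}$$

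Equivalently,

$$\tau_{n,k}=\mathcal G\,[\,n\tau_{n-1,k}+s\,\partial_x\tau_{n,k-1}],\qquad\tau_{0,k}=\delta_{k0},\quad\tau_{n,-1}=0. \tag{5}$$

The terms with k = 1 are the corrections of Ref. [3]. For example, $\tau_{1,1}(0,0)=-D^{-1}\int dy\,I(y)\int dt\,s\,P_0(y,t|0)$.

I also need Girsanov's formula. If T has an exponential moment at a real amplitude $\varepsilon_1$, then for small real z

$$\langle T^n\rangle_{\varepsilon_1+z}=\langle T^n\mathcal E_z\rangle_{\varepsilon_1},\qquad\mathcal E_z=e^{zS_1-z^2S_2/2}. \tag{6}$$

Here $S_1=(2D)^{-1/2}\int_0^Ts\,\xi\,dt$ is an Itô integral and $S_2=(2D)^{-1}\int_0^Ts^2dt$. For complex z, the Cauchy–Schwarz inequality and $\langle\mathcal E_{4\,\mathrm{Re}z}\rangle\le1$ give

$$\langle|\mathcal E_z|^2\rangle\le\langle e^{6|z|^2S_2}\rangle^{1/2}. \tag{7}$$

Hence the moments are analytic near $\varepsilon_1$. With a wall, this applies to every real $\varepsilon_1$.

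### B. The transfer function of the flux

Call $j=-\partial_xu/r$ the flux of a function u. The flux of $\mathcal Gf$ is $\int dy\,\mathcal K(x,y)[wf](y,\cdot)$, where $\mathcal K(x,y)$ is a linear filter acting on the time argument. For $u_k=\mathcal G_kf$ with $k\ge1$,

$$j_k(x,\cdot)=-\frac1D\int dy\,\mathcal K(x,y)\,[sj_{k-1}](y,\cdot), \tag{8}$$

$$u_k(x,t)=-\frac1D\int dy\int_0^\infty dv\,g_v(x,y)\,[sj_{k-1}](y,t+v). \tag{9}$$

The filter multiplies $e^{-pt}$ by a transfer function $K_p(x,y)$. To find it, let $(u_\pm,j_\pm)$ be nontrivial solutions of

$$u'=-rj,\qquad j'=-pwu,\qquad\text{with } j_-(x_R)=0,\quad u_+(x_E)=0 .$$

Put $Y_\pm=\pm j_\pm/u_\pm$. The Wronskian $\mathcal W=u_+u_-(Y_++Y_-)$ is constant, and the Laplace transform of $g_t(x,y)$ is $u_+(x\vee y)u_-(x\wedge y)/\mathcal W$. Therefore

$$K_p(x,y)=\frac{j_\pm(x)u_\mp(y)}{\mathcal W}=\pm\frac{Y_\pm(x)}{Y_+(x)+Y_-(x)}\,\frac{u_\mp(y)}{u_\mp(x)}, \tag{10}$$

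with upper signs for y < x and lower signs for y > x.

Let Re p > 0. Integrating $(\bar uj)'=-r|j|^2-pw|u|^2$ gives

$$|u_\pm|^2Y_\pm=\int\big(r|j_\pm|^2+pw|u_\pm|^2\big), \tag{11}$$

where the integral runs over the interval to the right (+) or left (−) of x. This identity has four consequences.

- Both $Y_\pm$ lie in the acute cone spanned by 1 and p. Thus $|Y_\pm|\le|Y_++Y_-|$.
- The function $|u_-|$ is nondecreasing, since $(\ln|u_-|)'=r\,\mathrm{Re}\,Y_-$.
- From $|u_+|^2\le R\int_x^{x_E}r|j_+|^2$ follows $\mathrm{Re}\,Y_+\ge1/R$. Thus $|u_+|/R$ is nonincreasing.
- From $|j_-|^2\le M|p|^2\int_{x_R}^xw|u_-|^2$ follows $\mathrm{Re}(p/Y_-)\ge1/M$. Since $(\ln|j_-|)'=w\,\mathrm{Re}(p/Y_-)$, the ratio $|j_-|/M$ is nondecreasing.

Inserted into (10), they yield

$$|K_p(x,y)|\le1\quad(y<x),\qquad|K_p(x,y)|\le\frac{M(x)}{M(z)}\frac{R(y)}{R(z)}\quad(x\le z\le y). \tag{12}$$

By continuity these bounds also hold for Re p = 0.

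The sharp constant comes from a finer inequality, proved in Appendix A.

**Lemma A.** *Let Re p ≥ 0 and c > 0, and let σ ≥ 0 be bounded with integral W. If*

$$J(x)=[R(x)+c]\int dy\,K_p(x,y)\frac{\sigma(y)F(y)}{R(y)+c},$$

*then $\int\sigma|J|^2\le(2W/\pi)^2\int\sigma|F|^2$.*

### C. Stationary driving

Let s be a random field that is stationary in time and independent of ξ. Examples are a periodic signal with a uniformly distributed phase and any bounded stationary noise, Markovian or not. Write $\|\cdot\|$ for the root mean square over the driving. By the spectral representation of stationary processes, (12) and Lemma A carry over from each frequency to this norm.

Choose a point $x_L\in[x_R,x_E)$. It divides the interval into a *core* $x>x_L$ and a *tail* $x<x_L$. Define

$$W=\int_{x_L}^{x_E}\sigma,\qquad B=\sup_{x<x_L}\sigma(x)I(x),\qquad L=W+2\pi B. \tag{13}$$

Further, let $\hat x=x\vee x_L$ and $m(x)=M(x\wedge x_L)/M(x_L)$. If there is no tail, set B = 0 and m = 1.

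Introduce the weight $h(x)=[R(\hat x)+c]/\sqrt{m(x)}$ with c > 0. Using (12), with z the point of [x,y] nearest to $x_L$, I obtain

$$\frac{h(x)}{h(y)}|K_p(x,y)|\le\Gamma(x,y):=\sqrt{\frac{m(x\wedge y)}{m(x\vee y)}}\le1 .$$

In the tail, $\sigma\,dy\le B\,dm/m$. Hence $\int_{\rm tail}\Gamma\sigma\,dy$ is at most 4B for all x, and at most 2B for x in the core.

Let f be bounded and jointly stationary with s. Put $\varphi_k=h\|j_k\|$ and $[\varphi]^2=W^{-1}\int_{\rm core}\sigma\varphi^2$, with $[\varphi]=0$ if W = 0. Equation (8) gives

$$D\sup\varphi_k\le W[\varphi_{k-1}]+4B\sup\varphi_{k-1},\qquad D[\varphi_k]\le\frac{2W}\pi[\varphi_{k-1}]+2B\sup\varphi_{k-1},$$

where Lemma A was used for the contribution from core to core. By induction,

$$\max\Big([\varphi_k],\frac2\pi\sup\varphi_k\Big)\le\Big(\frac{2L}{\pi D}\Big)^k\sup\varphi_0,\qquad\varphi_0(y)\le\int dz\,\Gamma(y,z)\,hw\|f\| . \tag{14}$$

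To return to $u_k$, define

$$\chi(x)=\frac1{R(\hat x)}\int_x^{x_E}r\sqrt m ,$$

which equals 1 in the core and exceeds 1 in the tail. Abbreviate $q=R(\hat x)/[R(\hat x)+c]$. For y in the core, $R(x\vee y)/h(y)\le q$. Exchanging the order of integration shows that $\int_{\rm tail}dy\,\sigma R(x\vee y)/h\le2B\chi(x)q$. Equations (9) and (14) then give

$$\|u_k(x)\|\le c_k(L/D)^k\chi(x)\,q\sup\varphi_0,\qquad c_k=(2/\pi)^{k-1}.$$

Now split f at $\hat x$. Let c → ∞ for the left part and c → 0 for the right part. The result is

$$\|\mathcal G_kf(x)\|\le c_k\Big(\frac LD\Big)^k\chi(x)\Big\{R(\hat x)\sup_y\int_{x_R}^{\hat x}dz\,\Gamma(y,z)\frac{w\|f\|}{\sqrt m}+\int_{\hat x}^{x_E}dz\,Rw\|f\|\Big\}. \tag{15}$$

This also holds for k = 0 with $c_0=1$, because $\|\mathcal Gf(x)\|\le\int_x^{x_E}dy\,r(y)\int_{x_R}^yw\|f\|$.

It remains to iterate (15) along the products in (4). The first step has f = 1. Only p = 0 then enters $\varphi_0$, and $K_0(y,z)$ vanishes for z > y. With the integral restricted accordingly, the supremum is $M(\hat x)$ and the braces equal $\tau_1(\hat x)$.

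For the later steps let $I_*=\sup_{x<x_L}I$. In the tail, $r\,dy=I^2dm/[DM(x_L)m^2]$. Hence $\chi\le1+2I_*^2/[DM(x_L)R(x_L)\sqrt m]$, and

$$\sup_y\int_{\rm tail}dz\,\Gamma(y,z)\frac{w\chi}{\sqrt m}\le ZM(x_L),\qquad Z=2+\frac{8I_*^2}{DM(x_L)R(x_L)} .$$

Set Z = 1 if there is no tail. Suppose $\|f(z)\|\le\chi(z)\tau_{l-1}(\hat z)$. Since $\tau_{l-1}$ is nonincreasing, the braces in (15) are at most $ZG\tau_{l-1}(\hat x)=Z\tau_l(\hat x)/l$. This closes the induction.

**Result 1.** *For stationary driving,*

$$\|\tau_{n,k}(x,t)\|\le\chi(x)Z^{n-1}a_{n,k}\Big(\frac LD\Big)^k\tau_n(x),\qquad\sum_ka_{n,k}\theta^k=\Big(1+\frac\theta{1-2\theta/\pi}\Big)^n. \tag{16}$$

In particular, take $x_L\le0$ and $\theta=|\varepsilon|L/D<\pi/2$. The terms of the mean beyond order N then add up to at most

$$\frac{\theta\,(2\theta/\pi)^N}{1-2\theta/\pi}\,\langle T\rangle_0 \tag{17}$$

in root mean square, and so also after averaging over the driving.

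### D. Arbitrary driving with a fixed starting time

Without an average over the phase, a different norm is needed. I weight the future by the probability of return:

$$\|F\|_y^2=\sup_{t\ge0}\frac1{R(y)}\int_0^\infty dv\,g_v(y,y)\,|F(t+v)|^2 .$$

Let $\Phi_{x\to y}$ be the unperturbed density of the time of first arrival at y from x, before absorption. Its integral is $R(x\vee y)/R(y)$. The Markov property and the symmetry of g give the time convolutions

$$g(x,y)=\Phi_{x\to y}*g(y,y)=\Phi_{y\to x}*g(x,x).$$

The first of these implies

$$\int_0^\infty dv\,g_v(x,y)|F(t+v)|^2\le R(x\vee y)\|F\|_y^2 . \tag{18}$$

The last factor in (10) is the Laplace transform of $\Phi_{y\to x}$. It maps F to $\tilde F(t)=\int dv\,\Phi_{y\to x}(v)F(t+v)$. The Cauchy–Schwarz inequality, the second convolution, and (18) give

$$\|\tilde F\|_x\le\frac{R(x\vee y)}{R(x)}\|F\|_y .$$

The remaining factor in (10) is treated in Appendix B.

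**Lemma B.** *The filters with transfer functions $Y_\pm(x)/[Y_+(x)+Y_-(x)]$ have norm at most 6 with respect to $\|\cdot\|_x$.*

Now put $\phi_k(x)=R(x)\|j_k(x,\cdot)\|_x$ and $\bar f=\sup_t|f|$, and define

$$V\phi(x)=\frac1D\int dy\,\frac{R(x\vee y)}{R(y)}\sigma(y)\phi(y)=G\Big[\frac{\sigma r}R\phi\Big](x).$$

Equations (8), (9), and (18) yield

$$\phi_0\le6G\bar f,\qquad\phi_k\le6V\phi_{k-1},\qquad|u_k|\le V\phi_{k-1}.$$

Thus $|\mathcal G_kf|\le6^kV^kG\bar f$. If f does not depend on time, then $j_0=\int_{x_R}^xwf$ and $\phi_0\le G\bar f$, which saves one factor 6. This saving occurs in every product in (4), at the rightmost factor with $k_i>0$. The resulting sum of products of V and G is a mixed moment, by Kac's moment formula [15].

**Result 2.** *For any driving and k ≥ 1,*

$$|\tau_{n,k}(0,0)|\le6^{k-1}n!\sum_{k_1+\dots+k_n=k}(V^{k_1}G\cdots V^{k_n}G1)(0)=\frac{6^{k-1}}{k!}\langle T^nA^k\rangle_0, \tag{19}$$

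*where $A=\int_0^Tdt\,(\sigma r/R)(x(t))$.*

The bound consists of quadratures of the potential and does not require $P_0$. It simplifies in two ways.

First let W be the integral of σ over the whole interval. The inequality $R(x\vee y)R(y\vee z)\le R(y)R(x\vee z)$ gives $VG\le(W/D)G$ on nonnegative functions. Therefore

$$|\tau_{n,k}(0,0)|\le6^{k-1}\binom{n+k-1}k\Big(\frac WD\Big)^k\langle T^n\rangle_0 . \tag{20}$$

For $\theta=|\varepsilon|W/D<1/6$, the error of linear response for the mean is thus at most $6\theta^2\langle T\rangle_0/(1-6\theta)$, whatever the potential.

Second, if σ extends far to the left, choose $x_L\le0$ and put

$$L'=\int_{x_L}^{x_E}\sigma+4\sup_{x<x_L}\frac{\sigma R}r .$$

The function $\phi(x)=\sqrt{R(x\wedge x_L)/R(x_L)}\ge1$ satisfies $V\phi\le(L'/D)\phi$, as one sees by using ln R as the integration variable in the tail. Hence $\langle A^l\rangle_0=l!\,(V^l1)(0)\le l!\,(L'/D)^l$. The Cauchy–Schwarz inequality in (19) now gives

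$$|\tau_{n,k}(0,0)|\le\frac16\Big(\frac{12L'}D\Big)^k\langle T^{2n}\rangle_0^{1/2}. \tag{21}$$

### E. The radius of convergence

The factor 6 does not limit convergence. To see this, repeat the driving on $[0,t_p)$ periodically, with $t_p\ge2$, and denote the corresponding coefficients by $\tau^{\rm per}_{n,k}$. In this subsection, constants are independent of k, of $t_p$, of the waveform, and of the position of a distant wall.

With a random phase the periodic driving is stationary. Use (16), together with (14) for c → ∞. For x near 0, they bound the root mean squares of $\tau^{\rm per}_{n,k}$ and $\partial_x\tau^{\rm per}_{n,k}$ over one period by $C(k+1)^n(2L/\pi D)^k$.

In one space dimension, the interior parabolic estimate [14] bounds $|u(0,0)|$ by the $L^2$ norms of u and $(\partial_t+\mathcal L)u$ on a fixed rectangle around (0,0). Applied to (5), it gives

$$|\tau_{n,k}^{\rm per}(0,0)|\le C\sqrt{t_p}\,(k+1)^n(2L/\pi D)^k .$$

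The Girsanov factors of the original and the periodic driving coincide if $T<t_p$. The unperturbed FPT has an exponential tail. By (6) and (7), the two moments therefore differ by at most $Ce^{-\gamma t_p}$ on some complex disc $|\varepsilon|\le\varepsilon_0$, with γ > 0. Cauchy's estimate yields

$$|\tau_{n,k}(0,0)-\tau^{\rm per}_{n,k}(0,0)|\le C\varepsilon_0^{-k}e^{-\gamma t_p}.$$

Choosing $t_p=k^2+2$, I obtain

$$|\tau_{n,k}(0,0)|\le C(k+1)^{n+1}(2L/\pi D)^k. \tag{22}$$

So the series (4) converges for $|\varepsilon|<\pi D/2L$. The moment is analytic along the real axis and agrees with the series near zero. It therefore equals the series on this whole interval.

Finally let $x_R\to-\infty$. Keep $x_L$ fixed, or take $x_L=x_R$ if σ is integrable. Because $F_\infty>0$, the function I is bounded and the unperturbed FPT has an exponential moment. The quantities L, $\tau_n$, and the quadratures in (19) are bounded by their half-line values, while Z and χ tend to theirs.

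The probability of touching the wall within a fixed time tends to zero, so T converges in distribution. For real $|\varepsilon|<\pi D/2L$, estimate (22) for the (n+1)-th moment makes $T^n$ uniformly integrable. Hence the moments converge, and by Vitali's theorem so do their Taylor coefficients. On the half-line, the coefficients in (4) are understood as these limits. The bounds on $\tau_{n,k}(0,0)$ in Results 1 and 2 carry over.

**Result 3.** *With or without a wall, and for any choice of $x_L$ in (13), every moment is finite and equals the absolutely convergent series (4) if*

$$|\varepsilon|<\frac\pi2\,\frac DL . \tag{23}$$

Since (22) is uniform in the waveform, the series may be averaged term by term over any random driving that is independent of ξ and bounded by σ.

Two standard consequences of (6) concern larger amplitudes. If $\int dt\,\sup_xs^2<\infty$, as for the exponential force of Refs. [3–5], then $S_2$ is bounded and the series converges for all ε. For a persistent force, comparison with a static force shows that T has an exponential moment whenever $|\varepsilon|\sup\sigma<F_\infty$. The moments are analytic on this interval, so Mittag-Leffler summation [16] recovers them there from the same coefficients.

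## III. Theory for a linear or parabolic potential

I now take the setting of Ref. [3]: the half-line, $U=bx^2/2-ax$, and a uniform force. The waveform is arbitrary, with $|s(t)|\le1$.

### A. Formulas for the linear potential

For b = 0 and a > 0, one has $I=D/a$ and $R/r\le D/a$. Letting $x_L\to x_E$ in (23) shows that all series converge for

$$|\varepsilon|<a/4, \tag{24}$$

independently of D and $x_E$. This includes periodic driving at any frequency. A static force gives $\langle T\rangle=x_E/(a+\varepsilon)$, so (24) is within a factor 4 of the best possible range.

With $x_L=0$, the error bounds (17) and (21) hold with

$$L=x_E+2\pi D/a,\qquad L'=x_E+4D/a .$$

### B. Formulas for the parabolic potential

Let b > 0. If $a>bx_E$, then $I\le D/(a-bx_E)$, and (24) holds with a replaced by $a-bx_E$.

In the noise-activated case, the minimum lies at a distance $d=x_E-a/b>0$ from the boundary. Choose $x_L=a/b$. Then $B=\sqrt{\pi D/2b}$, and all series converge for

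$$|\varepsilon|<\frac\pi2\,\frac D{d+\sqrt{2\pi^3D/b}} . \tag{25}$$

At weak noise this range is linear in D, although the moments themselves are exponentially large.

For (21), choose $x_L=\min(0,x_E-2d)$. At a distance $X\ge d$ to the left of the minimum,

$$R/r\le2\int_0^Xe^{b(y^2-X^2)/2D}dy\le\frac{4D}{bd}.$$

Thus (21) holds with $L'=\max(x_E,2d)+16D/(bd)$.

## IV. Sharpness: comparison to a solvable limit

Take $U=bx^2/2$. Let s(t) alternate between +1 and −1, starting with +1, with half-period $\Delta=\kappa\langle T\rangle_0$ and fixed $0<\kappa<2\pi$. Put $\zeta=\varepsilon x_E/D$. I calculate the mean FPT as D → 0, uniformly for ζ in bounded complex sets.

### A. Static force with complex amplitude

Work in $L^2$ with the normalized weight w. Let $H=-\mathcal L$ and $H_\zeta=H-\varepsilon\partial_x$. By the min–max principle and comparison with the whole line, all eigenvalues of H except the lowest are at least b. The trial function $\min(1,2-2x/x_E)$ shows that $\mu_1\to0$ and that the normalized ground state ψ satisfies $\|\psi-1\|\to0$.

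Sobolev's inequality on $[-\sqrt{D/b},0]$ gives $|f(0)|^2\le C(b\|f\|^2+D\|f'\|^2)$, uniformly in D. Hence ψ(0) → 1, and the norm $\|(H+b)^{1/2}f\|$ controls the value at the initial point. All operator errors below are measured from $L^2$ into this norm.

The perturbation satisfies $\|\varepsilon f'\|=|\zeta|x_E^{-1}\sqrt D\,\|H^{1/2}f\|$. Consider z outside both the disc $|z|<b/4$ and the sector $|\arg(z-b/2)|<\pi/4$. There the Neumann series for $(H_\zeta-z)^{-1}$ converges and differs from $(H-z)^{-1}$ by $O(\sqrt D)$. Contour integration [17] gives one simple eigenvalue μ(ζ) in the disc, with projection $\Pi_\zeta=\Pi_0+O(\sqrt D)$, and

$$e^{-\Delta H_\zeta}=e^{-\Delta\mu(\zeta)}\Pi_\zeta+O(e^{-b\Delta/2}),\qquad H_\zeta^{-1}=\frac{\Pi_\zeta}{\mu(\zeta)}+O(1). \tag{26}$$

The equation $H_\zeta u=1$ is solved by the classic quadrature, also for complex ζ. Since $\Pi_\zeta1\ne0$, this shows that μ(ζ) ≠ 0. By Laplace's method,

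$$u(0)=\frac1D\int_0^{x_E}dy\int_{-\infty}^ydz\,e^{b(y^2-z^2)/2D}e^{-\zeta(y-z)/x_E}=\langle T\rangle_0\,[e^{-\zeta}+o(1)].$$

Comparison with (26) yields $\mu(\zeta)\langle T\rangle_0\to e^\zeta$.

### B. Square-wave driving

Put $E_\pm=e^{-\Delta H_{\pm\zeta}}$ and $f_\pm=(1-E_\pm)H_{\pm\zeta}^{-1}1$. Integrating the survival probability over successive periods gives, for small real ζ,

$$\langle T\rangle=\big[(1-E_+E_-)^{-1}(f_++E_+f_-)\big](0).$$

The operators $E_\pm$ are compact and analytic in ζ. By the analytic Fredholm theorem, the right side continues the mean FPT meromorphically. Equation (26) gives

$$\frac{\langle T\rangle}{\langle T\rangle_0}\to\frac{e^{-\zeta}\big(1-e^{-\kappa e^\zeta}\big)+e^{\zeta-\kappa e^\zeta}\big(1-e^{-\kappa e^{-\zeta}}\big)}{1-e^{-2\kappa\cosh\zeta}}, \tag{27}$$

uniformly on compact sets that avoid the zeros of the denominator.

At ζ = iπ/2 the denominator has a simple zero, while the numerator equals $-2i(1-e^{-i\kappa})\ne0$. The integral of the limit around any sufficiently small circle about this point is therefore nonzero. For small D, the continued mean FPT must have a pole inside that circle. Together with the lower bound (25), this proves the last result.

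**Result 4.** *For this system, the radius of convergence $\varepsilon_c$ of the mean FPT satisfies $\varepsilon_cx_E/D\to\pi/2$ as D → 0. Since $L\to x_E$, the constant in (23) cannot be increased.*

The individual constants $c_k=(2/\pi)^{k-1}$ of Result 1 are nearly optimal as well. A static force attains $c_1=1$ in the limit. For κ → 0, the right side of (27) becomes $1/\cosh\zeta$. Any other initial phase only shortens the first interval or reverses the sign of ζ, and gives the same limit. For even k ≥ 2, the k-th Taylor coefficient of $1/\cosh\zeta$ has modulus

$$2\Big(\frac2\pi\Big)^{k+1}\sum_{l\ge0}\frac{(-1)^l}{(2l+1)^{k+1}}\ge\frac\pi4\,c_k .$$

At every even order, $c_k$ therefore exceeds the best possible constant by a factor of at most 4/π.

## V. Summary and outlook

I have extended the linear theory of Ref. [3] to a convergent expansion with explicit bounds at every order, for bounded forces that may be state-dependent or random. Convergence is guaranteed by the single condition $|\varepsilon|L<\pi D/2$, which does not involve the time scale of the driving. The constant is attained asymptotically by a uniformly driven parabolic well.

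Several limitations remain. Evaluating the coefficients, as opposed to bounding them, still requires the unperturbed density or its Laplace transform. The bounds cover the worst waveform and can be conservative, especially for drift-dominated passage. Unbounded driving, including Gaussian colored noise, is not covered. Finally, I have not optimized the constant 6. For a fixed starting time and $1/6\le\theta<\pi/2$, convergence is proved, but the prefactor in (22) may depend on the potential. Whether it can be made universal on the whole disc is an open question.

## Appendix A: Proof of Lemma A

The proof constructs a storage function in the sense of control theory [18]. By scaling σ, it suffices to show $\int\sigma|J|^2\le\int\sigma|F|^2$ whenever W < π/2. By complex conjugation, assume $p=p_1+ip_2$ with $p_1,p_2\ge0$. Choose α(x) with $\alpha'=-\sigma$ and values in (0, π/2).

Put $h=R+c$ and $\nu=r/h$. By the definition of $K_p$, there is a function u with

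$$u'=-\nu J,\qquad J'=\sigma F-\nu J-pwhu,\qquad J(x_R)=0,\quad u(x_E)=0 .$$

On an interval where u ≠ 0, write $\rho=|u|$, $J\bar u/\rho=J_1+iJ_2$, and $F\bar u/\rho=F_1+iF_2$. Then

$$\begin{aligned}\rho'&=-\nu J_1,\\ J_1'&=\sigma F_1-\nu J_1-\nu J_2^2/\rho-p_1wh\rho,\\ J_2'&=\sigma F_2-\nu J_2(\rho-J_1)/\rho-p_2wh\rho .\end{aligned}$$

Define a continuous function Q(X,ρ,α), and $q=-\tfrac12\partial_XQ$, as follows.

| Region | Q | q |
|---|---|---|
| $X\le0$ | $(\rho-X)^2\cot\alpha$ | $(\rho-X)\cot\alpha$ |
| $0\le X\le\rho\cos\alpha$ | $(X^2+\rho^2)\cot\alpha-2X\rho/\sin\alpha$ | $(\rho-X\cos\alpha)/\sin\alpha$ |
| $X\ge\rho\cos\alpha$ | $-X^2\tan\alpha$ | $X\tan\alpha$ |

Direct calculation shows that in each region

$$q\ge0,\qquad-\partial_\alpha Q\ge q^2+X^2,\qquad X(\partial_X+\partial_\rho)Q\le0, \tag{A1}$$

$$q\ge\gamma(\rho-X)\quad\text{for both }\gamma=\cot\alpha\text{ and }\gamma=-\tan\alpha . \tag{A2}$$

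In the third region, (A2) reduces to $X\ge\rho\cos^2\alpha$ and ρ ≥ 0.

Set $\Psi=Q(J_1,\rho,\alpha)+Q(J_2,0,\alpha)$, and let $q_1,q_2$ be the values of q for the two terms. The second term equals $\gamma J_2^2$, with γ one of the two values in (A2). The function Ψ is locally absolutely continuous. Almost everywhere,

$$\begin{aligned}\Psi'={}&\sigma\,[-\partial_\alpha\Psi-2q_1F_1-2q_2F_2]+2wh\rho\,(p_1q_1+p_2q_2)\\&-\nu J_1(\partial_X+\partial_\rho)Q(J_1,\rho,\alpha)+\frac{2\nu J_2^2}\rho\,[q_1-\gamma(\rho-J_1)] .\end{aligned}$$

By (A1) and (A2), the last three terms are nonnegative. Completing the square in the first gives

$$\Psi'\ge\sigma(|J|^2-|F|^2). \tag{A3}$$

Integrate (A3) over a maximal interval on which u ≠ 0. At its right end u vanishes. Since $u'=-\nu J$, one has $J_1\to|J|$ and $J_2\to0$ there, so $\Psi\to-|J|^2\tan\alpha\le0$. If u also vanishes at the left end, then $J_1\to-|J|$ and $\Psi\to|J|^2\cot\alpha\ge0$. Otherwise the left end is the wall, where J = 0 and $\Psi=\rho^2\cot\alpha\ge0$.

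Thus $\int\sigma(|J|^2-|F|^2)\le0$ on each such interval. On the set where u = 0, one has J = 0 almost everywhere. Summing over the intervals proves the lemma. ∎

## Appendix B: Proof of Lemma B

Fix an interior point x and put $d_i=-\psi_i'(x)/r(x)$. Define

$$g(t)=\sum_i\psi_i(x)^2e^{-\mu_it},\qquad\eta(t)=\sum_i\psi_i(x)d_ie^{-\mu_it},\qquad\tilde g(t)=\sum_id_i^2e^{-\mu_it}.$$

By the jump relation for heat potentials [14], the two filters are

$$F(t)\mapsto\tfrac12F(t)\pm\int_0^\infty dv\,\eta(v)F(t+v).$$

They commute with time shifts, so it suffices to bound them on $L^2((0,\infty),g\,dt)$. Without the weight their norm is at most 1, because $|Y_\pm|\le|Y_++Y_-|$. Conjugation by $\sqrt g$ adds an integral operator with kernel

$$E(t,t')=\pm\eta(v)\Big[\sqrt{g(t)/g(t')}-1\Big],\qquad v=t'-t>0 .$$

Two facts control E. The first is the Cauchy–Schwarz inequality

$$\eta(v)^2\le g(3v/2)\,\tilde g(v/2). \tag{B1}$$

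For the second, subtract the Laplace transform of $g_t(x,y)$ at p > 0 from its value at p = 0. Take the flux in both variables and let y → x. The differentiated series converges uniformly, and

$$N(p):=\sum_i\frac{d_i^2\,p}{\mu_i(\mu_i+p)}=\int_0^\infty(1-e^{-pt})\tilde g(t)\,dt=\frac{Y_+Y_-}{Y_++Y_-}.$$

The Laplace transform of g is $\hat g=1/(Y_++Y_-)$. Hence

$$\hat g(p)N(p)\le\tfrac14\qquad(p>0). \tag{B2}$$

**Long lags, v ≥ 2t.** Here $t'\le3v/2$, so (B1) gives $|E|\le\sqrt{g(t)\tilde g(t'/3)}$ on the region $t'\ge3t$.

The weighted Hardy inequality [19] states that the operator $F\mapsto f_1(t)\int_t^\infty f_2F$ has $L^2$ norm at most $2\sup_t(\int_0^tf_1^2\int_t^\infty f_2^2)^{1/2}$. Since g decreases, $(1-e^{-1})\int_0^tg\le\hat g(1/t)$. Also $(1-e^{-1})\int_t^\infty\tilde g\le N(1/t)$. Rescaling t′ by 3 and using (B2), this part of E has norm at most

$$\sqrt3/(1-e^{-1})<2.75 .$$

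**Short lags, v < 2t.** The function g is log-convex, so $\lambda(t)=-g'(t)/g(t)$ is nonincreasing. With $\lambda=\lambda(t)$,

$$\frac{g(t)}{g(t')}\le\frac{g(v/2)}{g(3v/2)},\qquad\frac{g(t')}{g(t)}\ge e^{-\lambda v}.$$

Together with (B1), this gives $|E|\le\sqrt{g(v/2)\tilde g(v/2)}\,(1-e^{-\lambda v/2})$.

Put $\ell=v/2<t$. For $t''\le\ell$ one has $g(t'')\ge g(\ell)e^{\lambda(\ell-t'')}$. Jensen's inequality then yields $\hat g(1/\ell)\ge\ell g(\ell)e^{(\lambda\ell-1)/2}$. The elementary inequality $z(1+z)\le e^z$ for z ≥ 0 yields $N(1/\ell)\ge\ell\tilde g(\ell)$. Combining these with (B2),

$$|E|\le e^{1/4}\,\frac{e^{-X/8}-e^{-5X/8}}v,\qquad X=\lambda(t)v .$$

At fixed t one has $dv/v=dX/X$. At fixed t′ one has $dv/v\le dX/X$, because $\lambda(t'-v)$ is nondecreasing in v. Both the row and the column integrals of |E| are therefore at most $e^{1/4}\ln5<2.07$. By Schur's test, so is the norm of this part.

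The total norm is less than 1 + 2.75 + 2.07 < 6. ∎

## References

[1] L. Pontryagin, A. Andronov, and A. Witt, Zh. Eksp. Teor. Fiz. **3**, 165 (1933).

[2] A. J. F. Siegert, Phys. Rev. **81**, 617 (1951).

[3] B. Lindner, J. Stat. Phys. **117**, 703 (2004); arXiv:cond-mat/0312017.

[4] E. Urdapilleta, J. Phys. A **45**, 185001 (2012); arXiv:1204.6280.

[5] E. Urdapilleta, arXiv:1511.07743 (2015).

[6] B. Walter, G. Pruessner, and G. Salbreux, Phys. Rev. Research **3**, 013075 (2021); arXiv:2006.00116.

[7] H. E. Daniels, Bernoulli **6**, 571 (2000).

[8] D. G. Hobson, D. Williams, and A. T. A. Wood, Bernoulli **5**, 779 (1999).

[9] T. Jakubowski and K. Szczypkowski, arXiv:1110.1672 (2011).

[10] V. N. Smelyanskiy, M. I. Dykman, and B. Golding, Phys. Rev. Lett. **82**, 3193 (1999); M. Schindler, P. Talkner, and P. Hänggi, Physica A **351**, 40 (2005).

[11] S. Liang and R. Bao, arXiv:2608.06368 (2026); R. Bao and S. Liang, arXiv:2608.11202 (2026).

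[12] D. Santolin and G. Falasco, arXiv:2609.03179 (2026).

[13] T. Kato, Math. Ann. **162**, 258 (1966).

[14] N. V. Krylov, *Controlled Diffusion Processes* (Springer, 1980); O. A. Ladyzhenskaya, V. A. Solonnikov, and N. N. Ural'tseva, *Linear and Quasi-linear Equations of Parabolic Type* (AMS, 1968).

[15] P. J. Fitzsimmons and J. Pitman, Stochastic Process. Appl. **79**, 117 (1999).

[16] G. H. Hardy, *Divergent Series* (Oxford, 1949).

[17] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1966).

[18] J. C. Willems, Arch. Rational Mech. Anal. **45**, 321 (1972).

[19] B. Muckenhoupt, Studia Math. **44**, 31 (1972).
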